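\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Round}{\operatorname{Round}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\mathcal S}

\title{Robust Approximation at Width Two:\\
All Boolean Majority Languages and the Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

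\begin{document}
\maketitle

\begin{abstract}
Benedetto Proen\c{c}a, Encz and Mastrolilli showed that Majority-closed
Boolean linear constraints of arity $k$ have robust loss
$\Theta(\sqrt{\eps\log k})$, with constants $160$ and $1/16$ in the two
directions. We remove the linearity assumption and, for linear
constraints, determine the constant.

To every Majority-closed Boolean language $\Gamma$, finite or infinite,
we attach a combinatorial parameter $K$. With negated variables allowed,
one randomized polynomial-time algorithm achieves loss $O(K\sqrt\eps)$
on $(1-\eps)$-satisfiable instances. Under the Unique Games Conjecture
this is optimal up to a universal factor for $\eps\le K^{-6}$, and that
range is best possible. If $K=\infty$, every loss below $1/2$ is hard to
achieve. For the language of all Majority-closed relations of arity $k$,
the optimal loss is $\Theta(\min\{1,k\sqrt\eps\})$. For linear
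constraints it lies between $\frac12\erf(2\sqrt{\eps\log k})$ and
$\min\{\frac12,\erf\sqrt{\eps\log k}\}$, up to an additive
$O(\sqrt\eps)$. The sharp constant is therefore $2/\sqrt\pi$. The
algorithms round a degree-two semidefinite program.
\end{abstract}

\section{Introduction}

A robust algorithm for a constraint satisfaction problem receives an
instance in which all but an $\eps$ fraction of the constraint weight
can be satisfied. It must return an assignment whose violated weight,
or \emph{loss}, tends to zero with $\eps$. The notion is due to
Zwick~\cite{Zwick}. Unless $\mathrm P=\mathrm{NP}$, a finite language
has such an algorithm exactly when it has bounded width~\cite{BK,DK}.
For Boolean constraints that may be applied to negated variables, this
means closure under coordinatewise majority. Each such language has
loss $O(\sqrt\eps)$ by the 2-SAT algorithm of
Charikar--Makarychev--Makarychev~\cite{CMM}, with a constant that
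depends on the language.

Benedetto Proen\c{c}a--Encz--Mastrolilli~\cite{BEM} studied this
dependence for Majority-closed relations defined by one linear
inequality in $k$ variables. They achieve loss
$160\sqrt{\eps\log(ek)}$. Under the Unique Games Conjecture (UGC) they
prove hardness of $\frac1{16}\sqrt{\eps\log(k-1)}$ in an explicit
regime, and of $5/64$ when the arity is unbounded. Their algorithm
relies on linearity, which forces the relevant conflicts of a constraint
to form a single star. For a general Majority-closed relation of arity
$k$, splitting into clauses gives $O(k^2\sqrt\eps)$, and the analysis of
Brakensiek--Ciardo--Guruswami--Potechin--\v{Z}ivn\'y~\cite{BCGPZ}, which
also covers promise templates, gives $O(k2^k\sqrt\eps)$. This leaves two
questions. What is the optimal loss without linearity, and what is the
right constant with it?

\paragraph{The loss of an arbitrary language.}
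We answer the first question for each language separately. Three counts
$\nu,\lambda,\gamma$ are read off the implications that hold inside the
relations (Definition~\ref{def:ladder}). Roughly, $\nu$ is the number of
separate places at which one constraint can be tight, while $\lambda$
and $\gamma$ also weigh how many implications are tight at each place.
Put
\[
 K=\gamma+\sqrt{\nu\lambda}.
\]
Corollary~\ref{cor:algorithm} achieves loss $O(K\sqrt\eps)$ for every
$\eps$, and Theorem~\ref{thm:lower} gives matching hardness for
$\eps\le K^{-6}$. The constants are universal. One might expect the
lower bound to persist until $K\sqrt\eps$ reaches one, but
Proposition~\ref{prop:range} shows that it can fail as soon as
$\eps K^6$ is large.

Two consequences hold without this restriction on $\eps$. The worst loss
at arity $k$ is $\Theta(\min\{1,k\sqrt\eps\})$. Moreover, a language of
unbounded arity has an arity-independent robust guarantee exactly when
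$K<\infty$; otherwise every loss below $1/2$ is hard for every
$\eps>0$. Linear constraints have $K=O(\sqrt{\log k})$, so the rate
of~\cite{BEM} is a special case.

\paragraph{The sharp constant for linear constraints.}
By Theorems~\ref{thm:linear-upper} and~\ref{thm:linear-lower}, the
optimal loss for linear constraints of arity $k$ lies between
\[
 \tfrac12\erf\bigl(2\sqrt{\eps\log k}\bigr)-O(\sqrt\eps)
 \quad\text{and}\quad
 \min\bigl\{\tfrac12,\erf\sqrt{\eps\log k}\bigr\}+O(\sqrt\eps).
\]
Both sides equal $(2/\sqrt\pi+o(1))\sqrt{\eps\log k}$ when $k\to\infty$
and $\eps\log k\to0$. Both tend to $1/2$ when $\eps\to0$ and
$\eps\log k\to\infty$. Thus $160$ and $1/16$ are both replaced by
$2/\sqrt\pi$, and $5/64$ is replaced by the optimal value $1/2$.

The algorithms are unconditional. We keep UGC as an explicit hypothesis
of the lower bounds; a proof of it was recently announced
in~\cite{OpenAI}. Ruling out randomized algorithms also uses
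$\mathrm{NP}\not\subseteq\mathrm{BPP}$.

\paragraph{The methods and their sources.}
In place of the degree-eight relaxation of~\cite{BEM}, we split the Gram
matrix of each scope into a satisfied part and a remainder, in the
manner of a Lov\'asz--Schrijver lift~\cite{LS}. The rounding is the
Gaussian threshold rule of~\cite{CMM}, with strongly biased variables
frozen. Conditioning on the Gaussian component orthogonal to one literal
is taken from~\cite{BEM}. The new step in the general analysis is a
covering of the implications by balls of different radii, whose total
cost is bounded by $\nu,\lambda,\gamma$.

As in~\cite{BEM}, the lower bounds use Raghavendra's theorem~\cite{Rag}
and the Gaussian inequality of Isaksson--Mossel~\cite{IM}. Gaussian
stars and the rate $\sqrt{\eps\log k}$ appear earlier for vertex
expansion~\cite{LRV} and odd cycle transversal~\cite{GL}, and hardness
with soundness $1/2$ at unbounded arity is in the spirit of
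Bansal--Khot~\cite{BansalKhot}. Gap instances whose variables carry both
a bias and a Gaussian vector are used in~\cite{BCGPZ}. Our main
difficulty is that different parts of one constraint may be strongly
correlated, so their failure probabilities need not add. We place them
at different times of a Brownian bridge and condition on the bridge
between those times.

\paragraph{Organization.}
Section~\ref{sec:setup} defines the parameters, and
Section~\ref{sec:sdp} states the relaxation.
Sections~\ref{sec:general} and~\ref{sec:linear} analyze the rounding for
general and for linear constraints. Section~\ref{sec:hardness} proves
the lower bounds, and Section~\ref{sec:combined} collects the results in
one theorem. Section~\ref{sec:solve} shows how to solve the relaxation
in polynomial bit complexity.

\section{Majority languages and ladders}\label{sec:setup}

A \emph{Majority language} $\Gamma$ is a set, possibly infinite, of
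nonempty Boolean relations closed under coordinatewise majority. An
instance has a variable set $V$ and constraints with positive rational
weights $w_j$ summing to one. A constraint applies a relation of
$\Gamma$ to variables, which may be negated or repeated. Its relation is
part of the input and is given as a 2-CNF formula. A table or a
Majority-closed linear inequality can be put in this form in polynomial
time by testing its binary projections. An instance is
$(1-\eps)$-satisfiable if some assignment has loss at most $\eps$.

Logarithms are natural unless a base is shown. The symbols $O$,
$\Omega$, $\Theta$, $\lesssim$ and $\gtrsim$ hide universal constants.
We write $\Phi$ for the standard normal distribution function, so that
$\erf(x)=2\Phi(\sqrt2\,x)-1$.

Fix $R\in\Gamma$. A \emph{literal} is a coordinate or its negation.
Write $\ell\le\ell'$ if this inequality holds on every tuple of $R$, and
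call two literals \emph{equivalent} if they agree on $R$. An \emph{arc}
is a pair $(\ell,\ell')$ of literals on different coordinates, both
nonconstant on $R$, with $\ell\le\ell'$. Its \emph{tail} is $\ell$, and
it is \emph{violated} when $\ell$ is true and $\ell'$ is false. Two arcs
are equivalent if their corresponding ends are. A set of literals is
\emph{aligned} if some tuple of $R$ makes all of them true and some
tuple makes all of them false.

\begin{lemma}[Extension of partial assignments]\label{lem:extend}
\begin{enumerate}[label=(\alph*)]
\item A tuple lies in $R$ if and only if it gives every constant literal
its value and violates no arc.
\item A set of nonconstant literals is aligned unless two members
satisfy $\ell\le\neg\ell'$ or $\neg\ell'\le\ell$. The two ends of an arc
are aligned.
\item If $B$ is aligned, every assignment to $B$ that violates no arc
inside $B$ extends to a tuple of $R$.
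\end{enumerate}
\end{lemma}
\begin{proof}
By the Baker--Pixley theorem~\cite{BP}, a partial assignment extends to
$R$ if all its restrictions to at most two coordinates do. This gives
(a) and the first part of (b). For an arc, a tuple with true tail makes
both ends true, and a tuple with false head makes both false. In (c),
the patterns $00$ and $11$ on a pair extend by alignment, and $10$
extends unless the pair is an arc.
\end{proof}

For a set $B$ of literals, let $n(B)$ be the number of arcs inside $B$,
and let $\bar n(B)$ be their number up to equivalence.

\begin{definition}\label{def:ladder}
A \emph{ladder} of $R$ is a sequence $B_1,\dots,B_r$ of disjoint sets of
literals, called \emph{blocks}, such that their union is aligned, every
block contains an arc, and no arc leads from a later block to an earlier
one. With suprema over all ladders of all relations in $\Gamma$, put
\[
 \nu=\sup r,\qquad
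 \lambda=\sup\sum_{j=1}^r\log\bigl(e\bar n(B_j)\bigr),\qquad
 \gamma=\sup\sum_{j=1}^r\sqrt{\log\bigl(en(B_j)\bigr)},
\]
and $K=K(\Gamma)=\gamma+\sqrt{\nu\lambda}$.
\end{definition}

We assume that some relation of $\Gamma$ has an arc; otherwise every
constraint is a conjunction of literals. Then
$1\le\nu\le\min\{\lambda,\gamma\}$ and $K\ge2\nu$. If $K<\infty$, the
numbers $r$ and $n(B_j)$ are bounded, so the suprema are attained.

\begin{remark}[Examples]\label{rem:examples}
After negating variables, a linear constraint is a \emph{row}
$\sum_\ell a_\ell\,\ell\le T$ with all $a_\ell>0$. Its arcs have the
form $(\ell,\neg\ell')$ with $a_\ell+a_{\ell'}>T$. Two disjoint arcs
$(\ell_1,\neg\ell_1')$ and $(\ell_2,\neg\ell_2')$ with aligned ends
would give $a_{\ell_1}+a_{\ell_2}\le T$ and
$a_{\ell_1'}+a_{\ell_2'}\le T$, which is impossible. Hence rows of arity
$k$ have $\nu=1$ and $K\le2\sqrt{\log(ek^2)}$.

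The suprema may be attained by different relations. A conjunction of $r$
disjoint equalities has $K=\Theta(r)$. So does the relation
$x_0\le x_1,\dots,x_0\le x_q$ with $\log q=\Theta(r^2)$. The language
containing both has $K=\Theta(r^{3/2})$.
\end{remark}

\section{From a split relaxation to threshold rounding}\label{sec:sdp}

The relaxation has a positive semidefinite matrix $G$ with unit
diagonal, indexed by $\{0\}\cup V$, with Gram vectors $v_i$. Each
constraint has a matrix $P$, indexed by $0$ and the variables of its
scope, with $0\preceq P\preceq G_{\rm scope}$ and constant diagonal
$1-\delta$. We call $\delta$ the \emph{deficit} of the constraint.

Let $p_i$ and $q_i$ be Gram vectors of $P$ and $G_{\rm scope}-P$, placed
in orthogonal subspaces. While analyzing one constraint we may identify
$v_i$ with $p_i+q_i$. A negated variable receives the opposite vectors,
and a literal of the relation receives those of the signed variable
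substituted for it. Put $b_\ell=\ip{v_0}{v_\ell}$ and
$\beta_\ell=\ip{p_0}{p_\ell}$. Then
\[
 \|q_\ell\|^2=\delta,\qquad |b_\ell-\beta_\ell|\le\delta .
\]
For all literals $\ell,\ell'$ of the constraint we require
\begin{equation}\label{eq:sdp}
 \|p_\ell-p_{\ell'}\|^2-2(\beta_{\ell'}-\beta_\ell)
 =2\ip{p_0+p_\ell}{p_0-p_{\ell'}}\ \ge\ 0,
\end{equation}
with value zero whenever $\ell\le\ell'$ in every assignment satisfying
the constraint. In particular, equivalent literals have the same vector
$p_\ell$, and a literal that is always false has $p_\ell=-p_0$.

The objective is to minimize $\sum_jw_j\delta_j$. An assignment gives a
rank-one solution whose value is its loss: take $P=G_{\rm scope}$ for
satisfied constraints and $P=0$ for the others.

\begin{theorem}[Solving the relaxation]\label{thm:solve}
For rational $\eta>0$, an exactly feasible rational solution within
$\eta$ of the optimum can be computed in time polynomial in the encoding
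lengths of the instance and of $\eta$.
\end{theorem}

The proof is in Section~\ref{sec:solve}. Every algorithm below first
tests satisfiability by 2-SAT and returns a satisfying assignment if
there is one. Otherwise $\eps\ge w_{\min}=\min_jw_j$. Let $k$ be the
largest arity, raised to $2$ if necessary, and apply
Theorem~\ref{thm:solve} with $\eta=w_{\min}/k$. Then
\begin{equation}\label{eq:Delta}
 \Delta:=\sum_jw_j\delta_j+\eta\le(1+2/k)\,\eps .
\end{equation}

For $s\in(0,\infty]$ and $\theta\in(0,1]$, the rule $\Round(s,\theta)$
draws a standard Gaussian vector $g$ and forms the scores
\[
 S_\ell=\ip{v_\ell}{g}+b_\ell/s .
\]
A literal is \emph{frozen} to true if $b_\ell>\theta$ and to false if
$b_\ell<-\theta$. Any other literal is true exactly when $S_\ell>0$.
Scores have variance one, so computing them within $\eta/|V|$ changes
the assignment with probability $O(\eta)$. A finite-precision sampler is
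given in~\cite[Proposition~5.3]{BEM}. This error is absorbed by all our
bounds, and we work with exact Gaussians.

We use two standard facts. First,
$\E\max_{i\le N}|\ip{u_i}{g}|\lesssim\sqrt{\log(eN)}\max_i\|u_i\|$.
Second, an $L$-Lipschitz function of $g$ has variance at most $L^2$ and
exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$.

\section{Threshold rounding for arbitrary Majority relations}
\label{sec:general}

\subsection{The bound for one constraint}

\begin{theorem}[Rounding one constraint]\label{thm:round}
For $0<s\le1$ and $\theta=s^{1/3}$, the rule $\Round(s,\theta)$ violates
a constraint of deficit $\delta$ with probability $O(Q)$, where
\[
 Q=s\lambda+\frac{\nu\delta}{s}+\gamma\sqrt\delta .
\]
\end{theorem}

\begin{corollary}[One algorithm for all languages]\label{cor:algorithm}
A randomized polynomial-time algorithm, which is given neither $\eps$
nor $K$, has expected loss $O(K\sqrt\eps)$ on $(1-\eps)$-satisfiable
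instances of every Majority language.
\end{corollary}
\begin{proof}
Run $\Round(s,s^{1/3})$ for every power of two $s\in[\eta,1]$ and keep
the best assignment. For the analysis, replace $\Gamma$ by the relations
of the instance together with $x_1\le x_2$. No parameter increases, and
now $\lambda\le k^2$. Thus one trial has $s$ within a factor two of
$\sqrt{\nu\eps/\lambda}$. By~\eqref{eq:Delta} and concavity, its
expected loss is
$O(s\lambda+\nu\eps/s+\gamma\sqrt\eps)=O(K\sqrt\eps)$.
\end{proof}

The proof of Theorem~\ref{thm:round} uses a small universal constant
$\kappa\le1/4$, fixed in Lemma~\ref{lem:light}. We may assume that $Q$
is below a sufficiently small universal constant, and in particular
that $Q\le\kappa/2$. Since $s\le Q$ and $\delta\le Qs$, the numbers
$\delta\le s\le\theta$ are then small too.

A constant literal has $|b_\ell|\ge1-2\delta>\theta$ and is frozen to
its correct value. By Lemma~\ref{lem:extend}(a), only arcs remain. A
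violated arc $(\ell,\ell')$ has $b_\ell\ge-\theta$ and
$b_{\ell'}\le\theta$, and \eqref{eq:sdp} gives
$\beta_\ell\le\beta_{\ell'}$. Hence
$|\beta_\ell|,|\beta_{\ell'}|\le2\theta$. Call an arc with this last
property \emph{live}, and call its ends live. The \emph{length} of an
arc is $\|p_\ell-p_{\ell'}\|$. By~\eqref{eq:sdp} and
Lemma~\ref{lem:extend}(b), live arcs have length at most $3\sqrt\theta$,
and
\begin{equation}\label{eq:antipodal}
 \|p_\ell+p_{\ell'}\|\le3\sqrt\theta
 \qquad\text{if $\ell,\ell'$ are live and not aligned.}
\end{equation}

For a nonempty set $A$ of live arcs, with $\bar n(A)$ equivalence
classes, define its \emph{weight}
\[
 \omega(A)=s\log\bigl(e\bar n(A)\bigr)+\frac\delta s
           +\sqrt{\delta\log(e|A|)}\ \ge\ s .
\]
If the sets of ends of $A_1,\dots,A_r$ form a ladder, then
$\sum_i\omega(A_i)\le Q$. For a live literal $c$, the \emph{ball}
$A(c,\rho)$ consists of the live arcs whose two ends $\ell$ both satisfy
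$\|p_\ell-p_c\|\le\rho$.

\subsection{Packing balls into ladders}

\begin{lemma}[Counting live arcs]\label{lem:count}
Every nonempty set $A$ of live arcs satisfies
$\log(e\bar n(A))\le2\lambda$ and $\log(e|A|)\le2\gamma^2$. In
particular, $\omega(A)\le2Q$.
\end{lemma}
\begin{proof}
Join two arcs of $A$ if their ends together are not aligned.
By~\eqref{eq:antipodal}, the vectors $p,p'$ of their tails then satisfy
$\|p+p'\|\le9\sqrt\theta$. A triangle would give
$2\|p\|\le27\sqrt\theta$, which is false for small $\theta$.

Let $\alpha$ be the independence number of this graph. All degrees are
at most $\alpha$, and a maximum independent set is dominating, so
$|A|\le2\alpha^2$. The ends of an independent set form a ladder with one
block. Hence $\log(e|A|)\le2\log(e\alpha)\le2\gamma^2$. The same
argument, applied to one arc from each equivalence class, gives the
bound on $\bar n(A)$.
\end{proof}

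\begin{lemma}[Packing bound]\label{lem:pack}
Let $A_i=A(c_i,\rho_i)$ be nonempty balls with $\rho_i\le6\sqrt\theta$
and $\|p_{c_i}-p_{c_j}\|>2(\rho_i+\rho_j)$ for $i\ne j$. Then
$\sum_i\omega(A_i)\le4Q$.
\end{lemma}
\begin{proof}
Let $B_i$ be the set of ends of $A_i$. These sets are disjoint. Suppose
an arc leads from $\ell\in B_i$ to $\ell'\in B_j$ with $i\ne j$.
By~\eqref{eq:sdp},
\[
 2(\beta_{\ell'}-\beta_\ell)=\|p_\ell-p_{\ell'}\|^2>(\rho_i+\rho_j)^2,
 \qquad 2|\beta_\ell-\beta_{c_i}|\le\rho_i^2,
 \qquad 2|\beta_{\ell'}-\beta_{c_j}|\le\rho_j^2 .
\]
Thus $\beta_{c_i}<\beta_{c_j}$. Every subfamily with aligned union is
therefore a ladder when sorted by $\beta_{c_i}$, and has total weight at
most $Q$.

Join $i$ and $j$, possibly equal, if $B_i\cup B_j$ is not aligned. Then
$\|p_{c_i}+p_{c_j}\|\le15\sqrt\theta$. Taking the alternating sum along
an odd closed walk of length $t$ gives
$1\le2\|p_{c_i}\|\le15t\sqrt\theta$. Put $h=\lceil\log_2(1/s)\rceil$.
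Since $\sqrt\theta=s^{1/6}$ and $s$ is small, there is no odd closed
walk of length at most $2h+1$.

We find a heavy independent set by the usual layering argument
(cf.~\cite{MS}). Run a breadth-first search from any vertex, and let
$W_t$ be the total weight of layer $t$. Layers $0,\dots,h$ are
independent, so $W_h\le Q<1\le2^hW_0$. Hence there is a first $t<h$ with
$W_{t+1}\le2W_t$. Keep layer $t$ and delete layers $0,\dots,t+1$, whose
total weight is at most $4W_t$. Repeat in the remaining graph. The kept
vertices form an independent set with at least a quarter of the total
weight, and their weight is at most $Q$.
\end{proof}

\subsection{A joint estimate for the arcs of a ball}

Say that an arc $(\ell,\ell')$ is \emph{crossed} if
$S_\ell>0>S_{\ell'}$. A nonempty ball $A(c,\rho)$ is \emph{light} if its
weight is at most $\kappa\rho^2/s$, and \emph{heavy} otherwise.

\begin{lemma}[Light balls]\label{lem:light}
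Let $A=A(c,\rho)$ be light, with $\rho\le1/2$.
\begin{enumerate}[label=(\alph*)]
\item Some arc of $A$ is crossed with probability $O(\rho^2/s)$.
\item Some arc of $A$ of length at least $\rho/16$ is crossed with
probability $O(\rho^2/s)\,e^{-\Omega(\rho^2/s^2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lightness gives
\begin{equation}\label{eq:light}
 s^2\log(e\bar n(A))\le\kappa\rho^2,\qquad \delta\le\kappa\rho^2,\qquad
 \sqrt{\delta\log(e|A|)}\le\kappa\rho^2/s .
\end{equation}
For an end $\ell$ of an arc of $A$, put $\tau_\ell=\ip{v_c}{v_\ell}$ and
$u_\ell=v_\ell/\tau_\ell-v_c$. Then
$1-\tau_\ell\le\rho^2/2+2\delta\le\rho^2\le1/4$. The vector $u_\ell$ is
orthogonal to $v_c$, satisfies
$\|u_\ell\|^2=\tau_\ell^{-2}-1\le4\rho^2$, and
\begin{equation}\label{eq:score}
 S_\ell/\tau_\ell=S_c+\ip{u_\ell}{v_0}/s+\ip{u_\ell}{g}.
\end{equation}
We bound the last two terms in turn.

Since $\ip{u_\ell}{v_0}=b_\ell/\tau_\ell-b_c$ and $|b_\ell|\le3\theta$,
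\[
 \bigl|\ip{u_\ell}{v_0}-(\beta_\ell-\beta_c)\bigr|
 \le(2\kappa+4\theta)\rho^2\le2^{-11}\rho^2
\]
for small $\kappa$ and $\theta$. By~\eqref{eq:sdp}, this gives
$|\ip{u_\ell}{v_0}|\le\rho^2$. For an arc $(\ell,\ell')$ of length at
least $\rho/16$ we have $\beta_{\ell'}-\beta_\ell\ge2^{-9}\rho^2$, and
hence
\begin{equation}\label{eq:gap}
 \ip{u_{\ell'}-u_\ell}{v_0}\ge2^{-10}\rho^2 .
\end{equation}

Let $W=\max_\ell|\ip{u_\ell}{g}|$, and write
\begin{equation}\label{eq:three}
 v_\ell-\tau_\ell v_c=(p_\ell-p_c)+(q_\ell-q_c)+(1-\tau_\ell)v_c .
\end{equation}
The first summand takes at most $2\bar n(A)$ values, of norm at most
$\rho$. The second takes at most $2|A|$ values, of norm at most
$2\sqrt\delta$. The third is a multiple of $v_c$ of norm at most
$\rho^2$. By~\eqref{eq:light},
\[
 \E W\lesssim\rho\sqrt{\log(e\bar n(A))}+\sqrt{\delta\log(e|A|)}
 \lesssim\sqrt\kappa\,\rho^2/s .
\]
Fix $\kappa$ so small that also $\E W\le2^{-12}\rho^2/s$. As $W$ is
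$2\rho$-Lipschitz and $s\le\rho$,
\[
 \E W^2\lesssim\rho^4/s^2,\qquad
 \Pr[W>2^{-11}\rho^2/s]\le e^{-\Omega(\rho^2/s^2)} .
\]

By~\eqref{eq:score}, a crossed arc forces $|S_c|\le\rho^2/s+W$. The
score $S_c$ is independent of $W$ and has density below $1/2$. Given
$W$, this event thus has probability at most $\rho^2/s+W$, which proves
(a). By~\eqref{eq:gap}, a crossed arc of length at least $\rho/16$ also
forces $W>2^{-11}\rho^2/s$. The Cauchy--Schwarz inequality gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
A live literal is rounded against the sign of its score only if
$|\ip{v_\ell}{g}|\ge\theta/s=s^{-2/3}$. Splitting
$v_\ell=p_\ell+q_\ell$ and using Lemma~\ref{lem:count}, the maximum of
$|\ip{v_\ell}{g}|$ over live literals has mean
$O(\sqrt\lambda+\gamma\sqrt\delta)=O(s^{-1/2})$. By concentration, it
reaches $s^{-2/3}$ with probability at most $s\le Q$. It remains to
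bound the probability that a live arc is crossed. All radii below are
integer powers of two.

\emph{Arcs in heavy balls.}
By Lemma~\ref{lem:count}, a heavy ball has
$\rho^2<2Qs/\kappa\le\theta$. For each center $c$ of a heavy ball, let
$\rho_c$ be its largest heavy radius. Scan these centers by decreasing
$\rho_c$, and select $c$ if $\|p_c-p_{c'}\|>2(\rho_c+\rho_{c'})$ for all
previously selected $c'$. Every heavy ball then lies in $A(c,8\rho_c)$
for some selected $c$, and this larger ball is light by maximality of
$\rho_c$. By Lemmas~\ref{lem:light}(a) and~\ref{lem:pack}, the
probability that an arc of a heavy ball is crossed is
\[
 \lesssim\sum_{c\text{ selected}}\frac{\rho_c^2}{s}
 \le\frac1\kappa\sum_{c\text{ selected}}\omega(A(c,\rho_c))\lesssim Q .
\]

\emph{The other live arcs.}
These have length greater than $s$, because a nonempty ball of radius in
$[s,2s)$ is heavy. Group them by length into classes $(\rho/2,\rho]$,
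where $s<\rho\le6\sqrt\theta$. In one class, choose a maximal set of
tails whose vectors $p_c$ are pairwise more than $4\rho$ apart. Each
ball $A(c,\rho)$ has weight at least $s$, so by Lemma~\ref{lem:pack} at
most $4Q/s$ tails are chosen. The balls $A(c,8\rho)$ cover the class.
They are light, since each contains an arc that lies in no heavy ball.
By Lemma~\ref{lem:light}(b), the total probability over all classes is
\[
 \lesssim\frac Qs\sum_{\rho>s}\frac{\rho^2}{s}\,
 e^{-\Omega(\rho^2/s^2)}\lesssim Q .\qedhere
\]
\end{proof}

\subsection{A better rule for chains at larger deficit}

The next result limits the range of any matching lower bound. Its
rounding is in the spirit of Zwick's $O(\eps^{1/3})$ algorithm for
2-SAT~\cite{Zwick}.

\begin{proposition}[Chains of equalities]\label{prop:range}
Let $r\ge2$ and $\log q\ge r^2$. Let $\Gamma$ consist of the relation on
$r$ groups of $q$ coordinates defined by $x_{j,i}\le x_{j',i'}$ for all
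$j\le j'$ and all $i,i'$. Put $\eps=r^8K^{-6}$. Then $K\sqrt\eps\le1$,
and expected loss $O(K\sqrt\eps/r)$ is achievable in polynomial time on
$(1-\eps)$-satisfiable instances.
\end{proposition}
\begin{proof}
The groups form a ladder, so $K\ge r\sqrt{\log q}\ge r^2$ and
$K\sqrt\eps=r^4/K^2\le1$. Apply $\Round(\infty,\theta)$ with $\theta$
uniform in $(0,\theta_0)$, where $\theta_0=(r\eps)^{2/3}$.

Fix a constraint. The coordinates of group $j$ share a vector $p_j$ and
a value $\beta_j$, with $\beta_1\le\dots\le\beta_r$ and
$\|p_j-p_{j'}\|^2=2|\beta_j-\beta_{j'}|$. Hence the sequence
$\ip{p_j}{g}$ has independent increments. Except with probability
$2r\delta/\theta_0$, no $|\beta_j|$ is within $\delta$ of $\theta$. In
that case the groups with $|\beta_j|>\theta$ are frozen according to the
sign of $\beta_j$, and no other coordinate is frozen. The constraint
then holds if $\ip{v_\ell}{g}$ has constant sign on the set $J$ of
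coordinates with $|\beta_\ell|\le\theta_0$.

Suppose $\theta_0+\delta\le1/4$, and fix $c\in J$. Then
$\tau_\ell=\ip{v_c}{v_\ell}\ge1-2\theta_0-2\delta\ge1/2$ on $J$. A sign
change forces $|\ip{v_c}{g}|\le2W$, where
$W=\max_{\ell\in J}|\ip{v_\ell-\tau_\ell v_c}{g}|$ is independent of
$\ip{v_c}{g}$. By~\eqref{eq:three} and Doob's maximal inequality,
$\E W\lesssim\sqrt{\theta_0}+\sqrt{\delta\log q}$. So the constraint
fails with probability
\[
 O\bigl(r\delta/\theta_0+\sqrt{\theta_0}+\sqrt{\delta\log q}\bigr),
\]
and this bound is trivial if $\theta_0+\delta>1/4$. The expected loss is
$O((r\eps)^{1/3}+\sqrt{\eps\log q})$. Both terms are at most
$K\sqrt\eps/r$.
\end{proof}

\section{Threshold rounding for linear rows with the sharp constant}
\label{sec:linear}

\begin{theorem}[Upper bound for rows]\label{thm:linear-upper}
For Majority-closed linear rows of arity at most $k\ge2$, a randomized
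polynomial-time algorithm that is not given $\eps$ has expected loss at
most
\[
 \min\Bigl\{\erf\sqrt{\eps\log k}+O(\sqrt\eps),\
 \tfrac12+O(\eps)\Bigr\}
\]
on $(1-\eps)$-satisfiable instances.
\end{theorem}

We begin with the reduction to a star from~\cite[Section~5.2]{BEM}. Fix
a row $\sum_\ell a_\ell\,\ell\le T$ with positive coefficients and
deficit $\delta<1/16$. Two of its literals \emph{conflict} if
$a_\ell+a_{\ell'}>T$. Call a literal of the row \emph{retained} if
$b_\ell\ge-1/8$. A literal with $a_\ell>T$ is always false and is not
retained. For a retained conflict, \eqref{eq:sdp} gives
\begin{equation}\label{eq:retained}
 \|v_\ell+v_{\ell'}\|^2\le\|p_\ell+p_{\ell'}\|^2+4\delta
 =-2(\beta_\ell+\beta_{\ell'})+4\delta\le\tfrac12+8\delta<1 .
\end{equation}
Three unit vectors cannot have all inner products below $-1/2$, so the
retained conflicts contain no triangle. They therefore all involve a
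retained literal $c$ of largest coefficient, as a conflict avoiding $c$
would form a triangle with it.

Let $L$ consist of the negations of the retained literals that conflict
with $c$, so that $c\le\ell$ for $\ell\in L$. If all unretained literals
are false, the row can fail only when $c$ is true and some $\ell\in L$
is false. The next estimate compares $c$ and $L$ with an auxiliary
vector, which represents ``$c$ is true and the row is satisfied''.

\begin{lemma}[Sharp star bound]\label{lem:star}
For $0<s<\infty$,
\[
 \Pr\bigl[S_c>0>\min_{\ell\in L}S_\ell\bigr]
 \le\erf\Bigl(\frac{s\log k+2\delta/s}{2\sqrt2}\Bigr)+s+\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Let $v_*=p_c-q_0$. This is a unit vector, with
$b_*=\ip{v_0}{v_*}=\beta_c-\delta$ and score $S_*=\ip{v_*}{g}+b_*/s$.
For $\ell\in L\cup\{c\}$ we have
$\ip{v_0+v_*}{v_0-v_\ell}=\ip{p_0+p_c}{p_0-p_\ell}=0$, that is,
\begin{equation}\label{eq:aux}
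 \|v_\ell-v_*\|^2=2(b_\ell-b_*).
\end{equation}
This quantity is at most $\|p_\ell-p_c\|^2+4\delta<1$
by~\eqref{eq:retained}, so $S_*$ and $S_\ell$ are positively correlated.

If $X,Y$ are positively correlated jointly Gaussian variables of
variance one, then $X$ has conditional variance at least $1/2$ given
$X-Y$. Its conditional density is then below one, and
\begin{equation}\label{eq:two}
 \Pr[X>x,\ Y<y]\le\E\,(X-Y-x+y)^+ .
\end{equation}

For $\ell\in L$, equation~\eqref{eq:aux} gives
$\E e^{(S_*-S_\ell)/s}=1$. Using \eqref{eq:two} and $t^+\le se^{t/s}$,
\[
 \Pr[S_*>s\log k,\ S_\ell<0]\le s/k .
\]
For the center, $b_c-b_*\le2\delta$ and $\|v_c-v_*\|\le2\sqrt\delta$, so
\eqref{eq:two} gives
\[
 \Pr[S_c>0,\ S_*<-2\delta/s]\le\E\,\ip{v_c-v_*}{g}^+\le\sqrt\delta .
\]
Outside these events, the event of the lemma forces
$S_*\in[-2\delta/s,\,s\log k]$. An interval of length $w$ has standard
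Gaussian measure at most $\erf(w/(2\sqrt2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear-upper}]
Return the better of two assignments. The first is $\Round(s,1)$ with
$s=\sqrt{2\Delta/\log k}$, which freezes nothing. Its bound is trivial
unless $\Delta\le1/256$, so assume this. Rows with $\delta\ge1/16$ have
total weight at most $16\Delta$. In any other row, some unretained
literal is true with probability at most
$ke^{-1/(128s^2)}=k^{1-1/(256\Delta)}=O(\Delta)$. The bound of
Lemma~\ref{lem:star} is increasing and concave in $\delta$. The expected
loss is therefore at most $\erf\sqrt{\Delta\log k}+O(\sqrt\Delta)$,
which by~\eqref{eq:Delta} is at most
$\erf\sqrt{\eps\log k}+O(\sqrt\eps)$.

The second is $\Round(\infty,\theta)$ with $\theta$ uniform in
$(0,1/8)$. In a row with $\delta<1/16$, all unretained literals are
false. If $b_c\le\theta$, then $c$ is true with probability at most
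$1/2$. If $b_c>\theta+2\delta$, every $\ell\in L$ is frozen to true,
since $b_\ell\ge b_c-2\delta$. The remaining values of $\theta$ have
probability at most $16\delta$. So the row fails with probability at
most $1/2+8\delta$, and this also holds when $\delta\ge1/16$.
\end{proof}

\section{Gaussian tests and UGC hardness}\label{sec:hardness}

Call $\Gamma$ \emph{$(\eps,\sigma)$-hard} if, over some finite subset of
$\Gamma$, it is NP-hard to distinguish $(1-\eps)$-satisfiable instances
from instances in which every assignment has loss at least $\sigma$.
Such an assertion is read as vacuous when $\sigma\le\eps$. Throughout
this section we assume UGC and $0<\eps\le1/4$.

\subsection{From tests to hardness}

Write $z_i=2x_i-1$. The basic SDP has unit vectors $v_0,v_i$ and a
distribution on the assignments of each scope, with
$\E z_i=\ip{v_0}{v_i}$ and $\E z_iz_{i'}=\ip{v_i}{v_{i'}}$. Its loss is
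the weighted probability of violation. Raghavendra's
theorem~\cite[Theorem~1.1]{Rag} implies the following under UGC. If an
instance over a finite set of predicates has SDP loss below $\eps$ and
optimal integral loss above $\sigma>\eps$, then for these predicates it
is NP-hard to distinguish optimal loss at most $\eps$ from optimal loss
at least $\sigma$.

A \emph{test} is a finitely supported distribution on pairs $(R,\mu)$,
where $R\in\Gamma$ and $\mu$ is a distribution on Boolean tuples of the
arity of $R$. Its \emph{cost} is the probability that $x\sim\mu$ lies
outside $R$. Given $\mu$ and a dimension $d$, let $t_i=\E_\mu x_i$, and
let $X_i\in\R^d$ be centered jointly Gaussian vectors with
$\Cov(X_i,X_{i'})=\Cov_\mu(x_i,x_{i'})I_d$.

A \emph{labeling} is a family of Borel maps $F_t:\R^d\to\{0,1\}$, for
$t\in[0,1]$, with $F_{1-t}(-x)=1-F_t(x)$ unless $(t,x)=(1/2,0)$. It
\emph{fails} if $(F_{t_i}(X_i))_i\notin R$. The \emph{soundness} of the
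test is the infimum of the failure probability over all dimensions and
labelings. The next lemma is a general form of the discretization
in~\cite[Section~6]{BEM}.

\begin{lemma}[Discretizing a test]\label{lem:transfer}
If some test has cost below $\eps$ and soundness above $\sigma$, then
$\Gamma$ is $(\eps,\sigma)$-hard.
\end{lemma}
\begin{proof}
Let $k$ bound the arities in the test. Fix a small $\xi>0$ and then a
small $\zeta\le\xi/(3k^2)$. Let $\pi$ be an odd Borel map with finite
range such that $\pi(0)=0$ and, for $x\ne0$, $\pi(x)$ is a unit vector
within $\zeta$ of $x/\|x\|$.

The signed variables of the instance are pairs $(t,u)$, the negation of
$(t,u)$ being $(1-t,-u)$. A random constraint is obtained by running the
test and applying $R$ to $(t_i,\pi(X_i))_i$. Take a unit vector
$\bar v_0$ orthogonal to $\R^d$, and give $(t,u)$ the unit vector
\[
 \bar v=(2t-1)\bar v_0+2\sqrt{t(1-t)}\,u .
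\]
For large $d$, the law of large numbers shows that, with probability at
least $1-\xi$, all pairs of coordinates satisfy
$|\ip{\bar v_i}{\bar v_{i'}}-\E_\mu z_iz_{i'}|\le3\zeta$. Condition on
this event. The resulting instance is finite. Every assignment extends
to a labeling, so its loss is at least the soundness minus $\xi$.

For small $\zeta$, two coordinates receive the same variable only if
they are $\mu$-almost surely equal or opposite, with the matching sign.
Thus $\mu$ is a distribution on the distinct variables of the scope.
Give the scope the local distribution $(1-\xi)\mu+\xi\mu'$, where $\mu'$
has density
\[
 1+\frac{1-\xi}{\xi}\sum_{i<i'}
 \bigl(\ip{\bar v_i}{\bar v_{i'}}-\E_\mu z_iz_{i'}\bigr)z_iz_{i'}\ \ge\ 0
\]
with respect to the uniform distribution on those variables. Its first
and second moments are matched by the vectors
$\sqrt{1-\xi}\,\bar v\oplus\sqrt\xi\,e$, where each variable and the
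index $0$ has its own orthonormal vector $e$. The SDP loss is thus at
most the cost plus $2\xi$. Make the weights rational by a small
perturbation, and apply Raghavendra's theorem to the predicates obtained
from the relations of the test by negating and identifying coordinates.
\end{proof}

We describe tests by events. Take an aligned set $B$, and give each
$\ell\in B$ an event $A_\ell$ in some probability space. Where the
indicators violate no arc inside $B$, complete them to a tuple of $R$ by
Lemma~\ref{lem:extend}(c). Elsewhere complete them arbitrarily. This
defines $\mu$.

Let $X(A)\in\R^d$ be the centered Gaussian process indexed by events,
with covariance $\Cov(\mathbf1_A,\mathbf1_{A'})I_d$, and write
$F(A)=F_{\Pr A}(X(A))$. The labeling fails whenever the labels
$F(A_\ell)$ violate an arc. The mean $m(t)=\E F(A)$ depends only on
$t=\Pr A$, and $m(1/2)=1/2$.

\subsection{Gaussian stars and blocks}

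Let $Z_0,\dots,Z_q$ be independent standard Gaussians in $\R^d$. We call
$Y_i=\sqrt{1-a}\,Z_0+\sqrt a\,Z_i$, for $1\le i\le q$, a family with
\emph{private share} $a\in(0,1]$. The same term applies after a common
translation and scaling. For Borel $f:\R^d\to\{0,1\}$, put
\[
 M=\E f(Y_1),\qquad
 \partial_q(f)=M-\Pr[f(Y_1)=\dots=f(Y_q)=1].
\]
By the exchangeable Gaussians theorem of
Isaksson--Mossel~\cite[Theorem~1.2]{IM}, the indicator of a halfspace
minimizes $\partial_q(f)$ for given $M$. Let $Z_q^*$ denote the maximum
of $q$ independent standard normal variables.

\begin{lemma}[Stars of arbitrary bias]\label{lem:iso}
For $q\ge2$,
\begin{equation}\label{eq:iso}
 \partial_q(f)\gtrsim M(1-M)\min\{1,\sqrt{a\log q}\}.
\end{equation}
If $M=1/2$ and $a<1$, then
\begin{equation}\label{eq:balanced}
 \partial_q(f)\ge\E\,\Phi\Bigl(\sqrt{\tfrac a{1-a}}\,Z_q^*\Bigr)-\tfrac12 .
\end{equation}
\end{lemma}
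\begin{proof}
We may take $d=1$ and $f=\mathbf1_{(-\infty,T]}$ with
$M=\Phi(T)\in(0,1)$. For $T=0$, conditioning on $Z_1,\dots,Z_q$
gives~\eqref{eq:balanced}. In general,
$\partial_q(f)=\Pr[Y_1\le T<\max_iY_i]$. Given $Y_1=y$, the other
variables are distributed as $(1-a)y+\sqrt{a(1-a)}\,Z+\sqrt a\,Z_i$,
with $Z$ a new standard normal variable. Put $h=\sqrt{a\log q}$.

Suppose $aT\le h/2$. Since $(q-1)\Phi(-\sqrt{\log q})\gtrsim1$, the
conditional maximum exceeds $(1-a)y+h$ with probability $\Omega(1)$. For
$y\in[T-h/2,T]$, this level is at least $T$. Hence
$\partial_q(f)\gtrsim M-M'$, where $M'=\Phi(T-h/2)$. The derivative of
$\log(\Phi/(1-\Phi))$ is bounded below by a positive constant, so
\[
 M-M'=M(1-M')-M'(1-M)\ge(1-e^{-\Omega(h)})\,M(1-M').
\]
As $M'\le M$, this proves~\eqref{eq:iso}.

Suppose instead that $aT>h/2$, so that $0<1/T<3\sqrt a$. We have
$\Phi'(y+1/T)\le\Phi'(y)/e$ for $y\ge T$. Thus $Y_1\in(T,T+1/T]$ with
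probability at least $(1-1/e)(1-M)$. Given such a value, $Y_2$ has mean
at most $T+1/T$ and variance at least $a$, so $Y_2\le T$ with
probability at least $\Phi(-3)$. By symmetry,
$\partial_q(f)\ge\Pr[Y_2\le T<Y_1]\gtrsim1-M$.
\end{proof}

\begin{lemma}[Arbitrary blocks]\label{lem:block}
Label the literals of a set with $n\ge1$ arcs by $f(Y_1),f(Y_2),\dots$.
For some integer $q\ge1+\sqrt n/2$, an arc is violated with probability
at least
\[
 \min\{\partial_q(f),\partial_q(1-f)\}
 \gtrsim M(1-M)\min\{1,\sqrt{a\log(en)}\}.
\]
\end{lemma}
\begin{proof}
Let $h$ be the largest number of arcs in an out-star, an in-star or a
matching. The vertices of a maximum matching meet every arc, so
$n\le4h^2$. Put $q=h+1$. Given $Z_0$, the labels are independent, with
some common mean $u$. An out-star with $h$ arcs is violated with
probability $u-u^q$, whose expectation is $\partial_q(f)$. For an
in-star, replace $f$ by $1-f$. A matching is violated with probability
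$1-(1-u(1-u))^h$. This is at least $u(1-u^h)$, because
$t\mapsto1-(1-t)^h$ is concave and vanishes at zero.
\end{proof}

\subsection{Linear rows, products and unbounded languages}

\begin{theorem}[Lower bound for rows]\label{thm:linear-lower}
For $k\ge2$, the Majority-closed linear rows of arity $k$ are
$(\eps,\sigma)$-hard with
$\sigma=\frac12\erf(2\sqrt{\eps\log k})-O(\sqrt\eps)$.
\end{theorem}
\begin{proof}
We may assume $q=k-1\ge2$. The row $qx_0+\sum_{i=1}^q(1-x_i)\le q$
expresses the implications $x_0\le x_i$. Let $U$ be uniform in $[0,1]$.
Make $x_0$ true when $U\le1/2$. Make each $x_i$ true when
$U\le1/2-\eps$, false when $1/2-\eps<U\le1/2$, and true independently
with probability $2\eps$ when $U>1/2$. The cost is $\eps$, and all
marginals equal $1/2$.

The leaves have private share $a=4\eps(1-2\eps)$, and
$4\eps\le a/(1-a)\le8\eps$. A labeling fails with probability at least
$1/2-\Pr[\text{all leaves have label }1]$. By~\eqref{eq:balanced} and
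the standard estimate $\E|Z_q^*-\sqrt{2\log k}|=O(1)$, this is at least
\[
 \Phi\bigl(\sqrt{8\eps\log k}\bigr)-\tfrac12-O(\sqrt\eps)
 =\tfrac12\erf\bigl(2\sqrt{\eps\log k}\bigr)-O(\sqrt\eps).
\]
Run the test with a slightly smaller $\eps$ and apply
Lemma~\ref{lem:transfer}.
\end{proof}

\begin{theorem}[Unbounded languages and products]\label{thm:simple}
\begin{enumerate}[label=(\alph*)]
\item If $K=\infty$, then $\Gamma$ is $(\eps,\sigma)$-hard for every
$\sigma<1/2$.
\item Let $R$ have $r$ groups of $q\ge2$ coordinates and require
equality within each group. Then $\{R\}$ is $(\eps,\sigma)$-hard with
$\sigma=\Omega(\min\{1,r\sqrt{\eps\log q}\})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $n(B)\le n_0$ for all aligned sets $B$, then
$\nu,\lambda,\gamma\le n_0$. So there are aligned sets with arbitrarily
many arcs. Give the literals of such a set one common fair coin with
probability $1-\eps/2$, and independent fair coins otherwise. The cost
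is at most $\eps/2$, and the private share is $\eps/2$. By
Lemma~\ref{lem:block} and~\eqref{eq:balanced}, the soundness is at least
$1/2-o(1)$ as the number of arcs grows.

(b) Use this test in every group, with separate coins but the same
exceptional event of probability $\eps/2$. Different groups are
uncorrelated, so their Gaussian vectors are independent. By
Lemma~\ref{lem:block}, each group fails with probability
$\Omega(\min\{1,\sqrt{\eps\log q}\})$.
\end{proof}

\subsection{The lower bound for every language}

\begin{theorem}[Hardness from ladders]\label{thm:lower}
If $K<\infty$ and $\eps\le K^{-6}$, then $\Gamma$ is
$(\eps,\sigma)$-hard with $\sigma=\Omega(K\sqrt\eps)$.
\end{theorem}

We first find a ladder of simple shape that accounts for $\lambda$. A
block $\{c\}\cup L$ is a \emph{pure star} if the arcs inside it are
exactly the pairs $(c,\ell)$ with $\ell\in L$.

\begin{lemma}[Extracting pure stars]\label{lem:pure}
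If $12\nu\le\lambda<\infty$, there are a ladder of pure stars
$\{c_j\}\cup L_j$ and positive integers $i_j$ with $\sum_ji_j=\nu$ and
$\log|L_j|\ge i_j\lambda/(16\nu)$.
\end{lemma}
\begin{proof}
Take a ladder attaining $\lambda$. For a block $B$, let $h_B\ge1$ be the
greatest length of a ladder inside $B$. Concatenating these ladders
gives $\sum_Bh_B\le\nu$. In the poset of equivalence classes of $B$, let
$w_B$ be the largest size of an antichain lying strictly above, or
strictly below, a single class. Put $w_B=1$ if there is no such
antichain.

A chain of $2h_B+2$ classes, cut into consecutive pairs, would be a
ladder of length $h_B+1$. So the classes strictly above a given class
split into $2h_B$ antichains, and likewise those below. Each class is
therefore comparable with at most $5h_Bw_B$ classes, itself included.

Choose a maximal family of arcs in $B$ such that no end of one is
comparable with an end of another. It is a ladder, so it has at most
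$h_B$ members. Every arc in $B$ has an end comparable with a chosen end.
Hence
\[
 \bar n(B)\le(2h_B\cdot5h_Bw_B)(10h_Bw_B),\qquad\text{so}\qquad
 \log(e\bar n(B))\le6h_B+2\log w_B .
\]
Summing gives $\sum_B\log w_B\ge\lambda/4$.

Negating all literals and reversing the ladder exchanges ``above'' and
``below''. We thus obtain a ladder of at most $\nu$ pure stars with
$\sum_j\log|L_j|\ge\lambda/8$. The integers
$\lfloor16\nu\log|L_j|/\lambda\rfloor$ sum to at least $\nu$. Decrease
them until the sum is $\nu$, and discard the stars whose integer is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to construct a test of cost $O(\eps)$ and soundness
$\Omega(K\sqrt\eps)$ for each $\eps\le\min\{K^{-6},2^{-10}\}$, since we
may then divide $\eps$ by a constant. The test is the uniform mixture of
at most four tests. Fix a labeling, and let $\phi$ be its largest
failure probability among them. We show that $\phi\gtrsim K\sqrt\eps$.

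Choose a multiple $N$ of four with $4\le NK\sqrt\eps\le8$. Then
\begin{equation}\label{eq:N}
 N\ge4K^2\ge16\nu^2,\qquad N\nu\eps\le4\sqrt\eps\le1/8 .
\end{equation}
Let $t_i=1/2+i\eps$ for $0\le i\le N\nu$, and put
$D=\max_i|m(t_i)-1/2|$. Let $U$ be uniform in $[0,1]$. The first two
tests bound the drift $D$, and the last two produce $\gamma$ and
$\sqrt{\nu\lambda}$.

\medskip\noindent\emph{Test 1: simultaneous steps in the bias.}
Choose one arc from each block of a ladder of length $\nu$. For
$1\le j\le\nu$ and $0\le i\le N$, let
\[
 A_{j,i}=\{U\le t_{(j-1)N}\}\cup\{U>1-i\eps\},
 \qquad \Pr A_{j,i}=t_{(j-1)N+i}.
\]
Pick $i\in\{1,\dots,N\}$ and one of two orders uniformly. For every $j$,
give the ends of the $j$th arc the events $A_{j,i-1}$ and $A_{j,i}$ in
the chosen order. Outside a single window of length $\eps$ for $U$, the
two events agree and increase with $j$. So the cost is at most $\eps$.
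If the two labels differ for some $j$, one of the orders fails. Hence
\begin{equation}\label{eq:test1}
 \Pr[F(A_{j,i-1})\ne F(A_{j,i})\text{ for some }i,j]\le2N\phi .
\end{equation}

\medskip\noindent\emph{Test 2: joining consecutive blocks.}
This test is omitted if $\nu=1$. For $j<\nu$, the events $A_{j,N}$ and
$A_{j+1,0}$ both have probability $t=t_{jN}$. Their correlation is
$\cos\alpha_j=1-N\eps/(t(1-t))$, with $0\le\alpha_j\lesssim\sqrt{N\eps}$.
Put $h=\lceil\sqrt N\rceil$. Pick $j<\nu$ uniformly, and give the ends
of a single arc two events of probability $t_{jN}$ and correlation
$\cos(\alpha_j/h)$. The cost is $O(\eps)$.

If these two labels differ with probability $\pi_j$, then by symmetry
$\sum_j\pi_j\le2\nu\phi$. Now use the rotation argument of
Kindler--O'Donnell~\cite{KO}. Write $X=X(A_{j,N})$ and
$X(A_{j+1,0})=X\cos\alpha_j+X'\sin\alpha_j$, where $X'$ is an
independent copy of $X$, and pass through the angles $i\alpha_j/h$ for
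$0\le i\le h$. A union bound gives
\[
 \sum_{j<\nu}\Pr[F(A_{j,N})\ne F(A_{j+1,0})]
 \le h\sum_j\pi_j\le2h\nu\phi\le2N\phi .
\]
Together with~\eqref{eq:test1}, all labels $F(A_{j,i})$ agree except
with probability $4N\phi$. Since $m(t_0)=1/2$,
\begin{equation}\label{eq:drift}
 D\le4N\phi .
\end{equation}
If $D>1/4$, then $\phi\gtrsim1/N\gtrsim K\sqrt\eps$ and we are done.
Assume $D\le1/4$ from now on.

\medskip\noindent\emph{Conditioning on the bridge.}
Each of the last two tests fixes finitely many \emph{cut points} in
$[0,1]$. Let $\cS$ be generated by the vectors $X(\{U\le t\})$ at the
cut points $t$, and let $\mathcal P$ be the partition of the sample
space according to the interval between cut points that contains $U$.
Conditioning a Gaussian process is an orthogonal projection. So the
conditional mean of $X(A)$ given $\cS$ is determined by
$\E[\mathbf1_A\mid\mathcal P]$, and the conditional covariances are
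those of the \emph{residuals}
$\mathbf1_A-\E[\mathbf1_A\mid\mathcal P]$. We need two observations.

First, suppose that $\Pr A$ is one of the $t_i$ and that the residual of
$A$ has variance $v$. Then $M=\E[F(A)\mid\cS]$ satisfies
\begin{equation}\label{eq:variance}
 \E[M(1-M)]\gtrsim\sqrt v .
\end{equation}
Indeed, the left side is $\partial_2(F_{\Pr A})$ for two conditionally
independent copies of $X(A)$. Their private share is at least $v$, and
$\E M\in[1/4,3/4]$, so \eqref{eq:iso} applies.

Second, suppose that failure events $E_j$ of a test are independent
given $\cS$, and that $\sum_j\Pr[E_j\mid\cS]\ge\psi$ for a random
variable $\psi\le2$. Then
\begin{equation}\label{eq:union}
 \phi\ge\E[1-e^{-\psi^+}]\ge\tfrac13\E\psi .
\end{equation}

\medskip\noindent\emph{Test 3: the term $\gamma$.}
Take a ladder $B_1,\dots,B_r$ attaining $\gamma$. Make $\ell\in B_j$
true if $U\le t_{(j-1/2)N}$, or if $U>1-2\eps$ and a private fair coin
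of $\ell$ shows heads. Its marginal is $t_{(j-1/2)N+1}$, and the cost is
at most $2\eps$. Use the cut points $t_0,t_N,\dots,t_{rN}$ and
$1-2\eps$.

The residual of $\ell$ has a part of variance $N\eps/4$ that is common
to its block, and a private part of variance $\eps/2$. All these parts
are uncorrelated. Given $\cS$, the blocks are thus independent, and each
is a family with private share $2/(N+2)\ge1/N$. Let $M_j$ be the
conditional mean of a label in $B_j$. Since
$\log(en(B_j))\le\gamma^2\le N$, Lemma~\ref{lem:block} allows
\[
 \psi=c_0\sum_jM_j(1-M_j)\sqrt{\frac{\log(en(B_j))}N}
 \ \le\ \frac\gamma{\sqrt N}\le1
\]
in~\eqref{eq:union}, for a universal $c_0\in(0,1]$.
By~\eqref{eq:variance}, $\E[M_j(1-M_j)]\gtrsim\sqrt{N\eps}$. Hence
$\phi\gtrsim\gamma\sqrt\eps$. If $\lambda<12\nu$, then
$K\lesssim\gamma$ and the proof is complete.

\medskip\noindent\emph{Test 4: the term $\sqrt{\nu\lambda}$.}
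Otherwise take the $r$ stars and the integers $i_j$ of
Lemma~\ref{lem:pure}. Put $f_j=i_j\eps$. Divide $[t_0,t_{N\nu}]$ into
consecutive intervals $I_j$ of length $Nf_j$, and use their endpoints as
cut points. Let $t_{j,i}=\min I_j+if_j$ for $0\le i\le N$.

Independently for each $j$, pick $i\in\{1,\dots,N\}$ uniformly. Make
$c_j$ true when $U\le t_{j,i-1}$. Make each leaf true when
$U\le t_{j,i-1}$, false when $U>t_{j,N}$, and true independently with
probability $1/(N-i+1)$ in between. Its marginal is $t_{j,i}$. No arc
inside a star is violated, and a true literal in one star forces all
later stars to be true. So the cost is zero.

The residuals of star $j$ are supported on $\{U\in I_j\}$, so the stars
are independent given $\cS$. For an event $A$ with
$\{U\le t_{j,0}\}\subseteq A\subseteq\{U\le t_{j,N}\}$, the conditional
law of $X(A)$ depends only on $\Pr A$. When $\Pr A=t_{j,i}$, its
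variance is $f_j\,i(N-i)/N$, and we write $M_{j,i}=\E[F(A)\mid\cS]$.
Note that $M_{j,N}=M_{j+1,0}$.

For $i<N$, a leaf has private variance $f_j(N-i)/(N-i+1)\ge f_j/2$, so
the private share is at least $2/N$. Also $i_j\lambda/\nu\le K^2\le N$.
By~\eqref{eq:iso}, given $\cS$ and $i$, star $j$ fails with probability
at least
\[
 M_{j,i-1}-\Pr[\text{all leaves have label }1\mid\cS,i]
 \ge M_{j,i-1}-M_{j,i}
   +c_1M_{j,i}(1-M_{j,i})\sqrt{\frac{i_j\lambda}{\nu N}},
\]
for a universal $c_1\in(0,1]$. This also holds for $i=N$, where every
leaf has label $M_{j,N}\in\{0,1\}$. Average over $i$ and sum over $j$.
The differences telescope, so \eqref{eq:union} applies with
\[
 \psi=\frac{M_{1,0}-M_{r,N}}N
 +\frac{c_1}N\sum_{j=1}^r\sum_{i=1}^N
   M_{j,i}(1-M_{j,i})\sqrt{\frac{i_j\lambda}{\nu N}}
 \ \le\ \frac1N+\sqrt{\frac{\nu\lambda}N}\le2 .
\]
For $N/4\le i\le3N/4$, inequality~\eqref{eq:variance} gives
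$\E[M_{j,i}(1-M_{j,i})]\gtrsim\sqrt{Ni_j\eps}$. Using $\sum_ji_j=\nu$
and~\eqref{eq:drift},
\[
 3\phi\ge\E\psi\ge-\frac DN+\Omega\bigl(\sqrt{\nu\lambda\eps}\bigr)
 \ge-4\phi+\Omega\bigl(\sqrt{\nu\lambda\eps}\bigr).
\]
Thus $\phi\gtrsim\sqrt{\nu\lambda\eps}$. Together with Test~3 this gives
$\phi\gtrsim K\sqrt\eps$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{The combined approximation and hardness theorem}
\label{sec:combined}

\begin{theorem}[Robust loss of Boolean Majority languages]\label{thm:main}
Let $0<\eps\le1/4$. Below, upper bounds are expected losses of
unconditional randomized polynomial-time algorithms, and lower bounds
are $(\eps,\sigma)$-hardness under UGC. All implied constants are
universal.
\begin{enumerate}[label=(\roman*)]
\item A Majority language with $K<\infty$ has upper bound
$O(K\sqrt\eps)$, and lower bound $\Omega(K\sqrt\eps)$ when
$\eps\le K^{-6}$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, this range
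cannot be replaced by $\eps\le f(K)K^{-6}$ for any function $f$ tending
to infinity.
\item A Majority language with $K=\infty$ has lower bound $\sigma$ for
every $\sigma<1/2$.
\item For $1\le r\le k/2$, the language of all Majority-closed relations
of arity at most $k$ with no ladder longer than $r$ has matching bounds
\[
 \Theta\bigl(\min\{1,\ r\sqrt{\eps\log(k/r)}\}\bigr).
\]
In particular, the language of all Majority-closed relations of arity at
most $k$ has matching bounds $\Theta(\min\{1,k\sqrt\eps\})$.
\item The Majority-closed linear rows of arity at most $k$ have lower
and upper bounds
\[
 \tfrac12\erf\bigl(2\sqrt{\eps\log k}\bigr)-O(\sqrt\eps),\qquad
 \min\bigl\{\tfrac12,\erf\sqrt{\eps\log k}\bigr\}+O(\sqrt\eps).
\]
Both are $(2/\sqrt\pi+o(1))\sqrt{\eps\log k}$ as $k\to\infty$ and
$\eps\log k\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bounds in (i) are Corollary~\ref{cor:algorithm} and
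Theorem~\ref{thm:lower}. For the range, take $r$ large in
Proposition~\ref{prop:range}, and then $q$ so large that $f(K)\ge r^8$.
Its algorithm beats any fixed multiple of $K\sqrt\eps$ and, by
repetition, decides the corresponding gap problem. Part (ii) is
Theorem~\ref{thm:simple}(a).

In (iii), the blocks of a ladder have total size at most $k$, and
$n(B)\le|B|^2$. By concavity of the logarithm and monotonicity of
$x\log(ek/x)$ on $[1,k]$, we get $\sum_j\log(en(B_j))\le2r\log(ek/r)$.
The Cauchy--Schwarz inequality then gives $K\lesssim r\sqrt{\log(k/r)}$,
and Corollary~\ref{cor:algorithm} applies. For the lower bound, use
Theorem~\ref{thm:simple}(b) with $q=\lfloor k/r\rfloor$. In a ladder of
that relation, the literals of one group are equivalent and hence lie in
one block, so the length is at most $r$. Every relation of arity $k$
qualifies when $r=\lfloor k/2\rfloor$.

Part (iv) combines Theorems~\ref{thm:linear-upper}
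and~\ref{thm:linear-lower} with $\erf x=2x/\sqrt\pi+O(x^3)$.
\end{proof}

\begin{remark}[What is not determined]
When $\eps\log k$ tends to a positive constant, the main terms in (iv)
differ, by a factor below $1.22$. We do not determine the limiting curve
there. For $\eps$ well above $K^{-6}$, Proposition~\ref{prop:range} and
Theorem~\ref{thm:simple}(b) show that $K$ alone no longer determines the
order of the loss.
\end{remark}

\section{Computational foundation: exact feasibility}\label{sec:solve}

We use the following theorem of Gr\"otschel--Lov\'asz--Schrijver, in the
form stated in~\cite[Theorem~1.1]{dKV}. Suppose that a rational
semidefinite program is given with a rational feasible point and radii
$r_1,r_2$. Suppose also that, within the affine space of its equations,
the feasible set contains the ball of radius $r_1$ around that point and
lies in the ball of radius $r_2$. Then an exactly feasible rational
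solution within $\eta$ of the optimum can be found in time polynomial in
the size of the data, $\log(r_2/r_1)$ and $\log(1/\eta)$.

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
Consider one constraint as a 2-CNF formula on its distinct variables. If
it is unsatisfiable, then \eqref{eq:sdp} forces $P=0$, and we remove
this matrix. Otherwise use 2-SAT to find the constant variables, and to
choose a representative in each class of nonconstant variables that are
always equal or always opposite. The relaxation forces every $p_i$ to
equal, up to a known sign, $p_0$ or the vector of a representative. So
we may express $P$ linearly through its principal submatrix $P'$ on $0$
and the representatives, and replace $P\succeq0$ by $P'\succeq0$.

For each representative $i$, there are two solutions that differ in $i$
and in no other representative. To see this, take solutions $x,x'$ that
differ in $i$ and are as close as possible in Hamming distance. If they
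also differ in a representative $i'$, some solution $y$ agrees with $x$
in exactly one of $i,i'$. The majority of $x,x',y$ then lies strictly
between $x$ and $x'$, and forms a closer pair with one of them, a
contradiction.

Using 2-SAT, list such a pair for every representative. Also list a
solution with $\ell$ true and $\ell'$ false for every pair of literals
that admits one. Let $M$ be the average of $zz^\top$ over the list,
where $z=(1,2x-1)$. The list affinely spans the space of the
representatives, so the corresponding submatrix of $M$ is positive
definite.

Take $G=I$ and $P=M/(2k+2)$ for every satisfiable constraint. This point
satisfies all equations. It has $P'\succ0$ and
$G_{\rm scope}-P\succeq I/2$, and every inequality~\eqref{eq:sdp} that
is not imposed as an equation is strict. Its entries have polynomial bit
length, so by determinant bounds all these margins are at least
$2^{-\mathrm{poly}}$ in the input length. Finally, all entries of
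feasible matrices lie in $[-1,1]$. After introducing slack variables,
the quoted theorem applies.
\end{proof}

\end{document}
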